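\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bw}{\bm w}
\newcommand{\bh}{\bm h}
\newcommand{\bF}{\bm F}
\newcommand{\bW}{\bm W}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sr}{\sqrt{\rho_0}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks

\begin{document}

\title[Heat conductive planar MHD system with far field vacuum]{Global well-posedness and large time behavior of the heat conductive planar MHD system with far field vacuum}
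\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the full planar magnetohydrodynamics (MHD) system, with viscosities, resistivity and heat conductivity all positive constants, for a fluid of finite mass. Strong solutions are shown to exist globally and to be unique for large data. The initial density need only be bounded by $K(1+|x|)^{-\beta}$ for some $\beta>1$, so it may be discontinuous, compactly supported, or zero on interior sets. If $\beta>2$ and the initial thermal entropy is finite, we also determine the large time behavior. The maximum of the density decays exactly like $1/t$, the magnetic energy tends to zero, and the solution converges at an algebraic rate to a uniform, isothermal, linearly expanding slab. This slab depends on the data only through the mass, momentum and energy. The proofs rest on a duality estimate for the total energy, an entropy functional that remains meaningful in vacuum, and the equipartition of energy in Alfv\'en waves.
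\end{abstract}

\maketitle

\section{Introduction}

\subsection{The planar MHD system}
An MHD flow is called planar if it depends on a single space variable $x$. For a viscous, resistive and heat conductive ideal gas, with the longitudinal magnetic field normalized to one, such a flow is governed by (see \cite{Wang})
\begin{equation}\label{euler}
\begin{cases}
\tilde\rho_t+(\tilde\rho\tilde u)_x=0,\\
(\tilde\rho\tilde u)_t+\big(\tilde\rho\tilde u^2+\tilde P+\frac1{8\pi}|\tilde{\bm b}|^2\big)_x=\lambda\tilde u_{xx},\\
(\tilde\rho\tilde\bw)_t+\big(\tilde\rho\tilde u\tilde\bw-\frac1{4\pi}\tilde{\bm b}\big)_x=\mu\tilde\bw_{xx},\\
\tilde{\bm b}_t+(\tilde u\tilde{\bm b}-\tilde\bw)_x=\nu\tilde{\bm b}_{xx},\\
c_v\tilde\rho(\tilde\theta_t+\tilde u\tilde\theta_x)+\tilde P\tilde u_x=\kappa\tilde\theta_{xx}+\lambda\tilde u_x^2+\mu|\tilde\bw_x|^2+\frac\nu{4\pi}|\tilde{\bm b}_x|^2 .
\end{cases}
\end{equation}
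Here $\tilde\rho\ge0$ is the density, $\tilde\theta\ge0$ the temperature, $\tilde P=R\tilde\rho\tilde\theta$ the pressure, and $\tilde u\in\mathbb R$ the longitudinal velocity. The vectors $\tilde\bw,\tilde{\bm b}\in\mathbb R^2$ are the transverse velocity and magnetic field. The coefficients $R,c_v,\lambda,\mu,\nu,\kappa$ are arbitrary positive constants. When $\tilde\bw=\tilde{\bm b}=0$, (\ref{euler}) is the one-dimensional full compressible Navier--Stokes system.

Away from vacuum, the large data theory goes back to Kazhikhov--Shelukhin \cite{KS} for the Navier--Stokes system. For planar MHD with a conductivity that grows with the temperature, global solutions were obtained by Chen--Wang \cite{CW}, Wang \cite{Wang}, Hu--Ju \cite{HJ} and Huang--Shi--Sun \cite{HSS19}. The Cauchy problem with constant coefficients was solved by L\"u--Shi--Xiong \cite{LSX}. Convergence to a constant state of positive density was proved by Huang--Shi--Sun \cite{HSS21} on bounded intervals, and recently by Li--Liu \cite{LiLiu} on unbounded ones.

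A fluid of finite mass on the line necessarily has vacuum at infinity, and much less is known in this case. Fan--Huang--Li \cite{FHL} allowed vacuum in planar MHD, but on a bounded interval and with a growing conductivity. For the Navier--Stokes system with constant $\kappa>0$, Li \cite{Li19} treated nonnegative $H^2$ densities on a bounded interval, and Li--Xin \cite{LX22,LX24} treated the Cauchy problem for regular densities that are positive at every point. Far field vacuum in planar MHD was handled by Li--Li, for $\kappa=\nu=0$ in \cite{LL22} and for $\kappa=0<\nu$ in \cite{LL25}. They point out that the usual entropy-type energy estimate, on which the theory for $\kappa>0$ is built, is lost in this setting. Their estimates depend on time, and they leave the large time behavior open.

The long time expansion of a heat conductive gas has been studied as a free boundary problem. For the Navier--Stokes system with stress-free ends and an initial density bounded away from zero, Nagasawa \cite{N88} proved convergence to a linearly expanding state. Cai--Peng--Peng \cite{CPP} extended this to degenerate conductivity. These works involve neither a magnetic field nor vacuum inside the domain.

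In this paper we prove that the full system (\ref{euler}) is globally well-posed on the line for large data with far field and interior vacuum, and we identify the limit of the solutions as $t\to\infty$. As far as we know, both results are new for MHD. For rough densities with vacuum they are also not covered by the Navier--Stokes results above.

\subsection{Reformulation in Lagrangian coordinates and main results}
As in \cite{LX20,LL25}, we use the flow map, defined by $\eta_t=\tilde u(\eta,t)$ and $\eta(y,0)=y$. Put $a=(4\pi)^{-1/2}$ and
\[
J=\eta_y,\qquad (u,\bw,\bh,\theta)(y,t)=(\tilde u,\tilde\bw,a\tilde{\bm b},\tilde\theta)(\eta(y,t),t).
\]
The density is then $\rho_0/J$, where $\rho_0$ is the initial density. Define
\begin{gather*}
P=\frac{R\rho_0\theta}J,\qquad \Pi=P+\frac{|\bh|^2}2,\qquad G=\lambda\frac{u_y}J-\Pi,\qquad \bF=\mu\frac{\bw_y}J+a\bh,\\
q=\kappa\frac{\theta_y}J,\qquad Q=\frac{\lambda u_y^2+\mu|\bw_y|^2+\nu|\bh_y|^2}J,\qquad \Gamma=Q-Pu_y .
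\end{gather*}
System (\ref{euler}) becomes
\begin{equation}\label{mhd}
\begin{cases}
J_t=u_y,\\
\rho_0u_t=G_y,\\
\rho_0\bw_t=\bF_y,\\
(J\bh)_t=a\bw_y+\nu(\bh_y/J)_y,\\
c_v\rho_0\theta_t=q_y+\Gamma,
\end{cases}
\end{equation}
and we prescribe
\begin{equation}\label{ini}
(J,\sr u,\sr\bw,\bh,\sr\theta)|_{t=0}=(1,\sr u_0,\sr\bw_0,\bh_0,\sr\theta_0).
\end{equation}
The energy density, the mass and the total energy are
\[
e=\rho_0\Big(c_v\theta+\frac{u^2+|\bw|^2}2\Big)+\frac{J|\bh|^2}2,\qquad M=\int\rho_0\,dy,\qquad E=\int e(y,0)\,dy .
\]
We write $\|\cdot\|_p$ for the $L^p$ norm and $\jy=1+|y|$. The space $L^2_\sigma$ has the norm $\|f\|_{(\sigma)}=\|\jy^{\sigma/2}f\|_2$.

\begin{definition}\label{def}
Fix $\eps>0$. A strong solution on $\mathbb R\times(0,T)$ is a tuple $(J,u,\bw,\bh,\theta)$ with $J>0$ and $\theta\ge0$ that satisfies (\ref{mhd}) a.e., takes the initial values (\ref{ini}), and has the regularity
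\begin{align*}
&J,\ 1/J\in L^\infty(\mathbb R\times(0,T)),\qquad (\sr u,\sr\bw,\bh)\in L^\infty(0,T;L^2_\eps),\\
&(u_y,\bw_y,\bh_y)\in L^\infty(0,T;L^2)\cap L^2(0,T;L^2_\eps),\\
&\big(\sr u_t,\sr\bw_t,\bh_t,G_y,\bF_y,(\bh_y/J)_y\big)\in L^2(0,T;L^2),\\
&\sr\theta\in L^\infty(0,T;L^2_{\eps-1})\cap C([0,T];L^2_{loc}),\qquad \theta_y\in L^2(0,T;L^2_{\eps-1}),\\
&(u_t,\bw_t,\theta_t,q_y)\in L^2_{loc}(\mathbb R\times(0,T]).
\end{align*}
The solution is global if this holds for every $T>0$.
\end{definition}

Our first result is the following.

\begin{theorem}\label{thm1}
Let $\beta>1$, $K>0$ and $0<\eps<\min\{\frac13,\beta-1\}$. Assume that $M>0$ and
\begin{equation}\label{hyp}
\begin{gathered}
0\le\rho_0\le K\jy^{-\beta},\qquad (\sr u_0,\sr\bw_0,\bh_0)\in L^2_\eps,\qquad (u_0',\bw_0',\bh_0')\in L^2,\\
\theta_0\ge0,\qquad \rho_0\theta_0\in L^1,\qquad \sr\theta_0\in L^2_{\eps-1}.
\end{gathered}
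\end{equation}
Then (\ref{mhd})--(\ref{ini}) has a unique global strong solution. Moreover, fix $\rho_0$ and $T$, and let the data range over a set that is bounded in the norms of (\ref{hyp}). Then $(\sr u,\sr\bw,\bh,\sr\theta)(t)$ depends Lipschitz continuously on its initial value in $(L^2_\eps)^5\times L^2_{\eps-1}$, uniformly for $t\le T$.
\end{theorem}

For this solution, $\eta(y,t)=y+\int_0^tu(y,s)\,ds$ is bi-Lipschitz in $y$, so the Eulerian quantities are well defined. Adding constants to $u$ and $\bw$ preserves (\ref{mhd}) and (\ref{hyp}). We may therefore assume that
\begin{equation}\label{mom}
\int\rho_0u_0\,dy=0,\qquad\int\rho_0\bw_0\,dy=0 .
\end{equation}
Define the positive constants $\theta_\infty$, $\alpha$ and the profile $\rho_\infty$ by
\begin{equation}\label{thinf}
c_vM\theta_\infty+\frac{R^2M^3}{24\lambda^2}\theta_\infty^2=E,\qquad \alpha=\frac{R\theta_\infty}\lambda,\qquad
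\rho_\infty(x,t)=\frac1{\alpha t}\mathbf 1_{\{|x|<\alpha Mt/2\}} .
\end{equation}

\begin{theorem}\label{thm2}
Assume (\ref{hyp}) with $\beta>2$, (\ref{mom}), and $\rho_0\ln\theta_0\in L^1$. Then there are positive constants $c,C,\delta$, depending on the coefficients and the data, such that for all $t\ge1$
\[
\frac ct\le\|\tilde\rho(t)\|_\infty\le\frac Ct
\]
and
\[
\int_{\mathbb R}\Big(|\tilde\rho-\rho_\infty|+\tilde\rho\Big|\tilde u-\frac xt\Big|+\tilde\rho|\tilde\theta-\theta_\infty|\Big)dx+\big\|\sqrt{\tilde\rho}\,\tilde\bw\big\|_2+\|\tilde{\bm b}\|_2\le Ct^{-\delta}.
\]
\end{theorem}

The proofs have to overcome three difficulties.

The first is to bound the dissipation $\iint Q$ without an entropy estimate and without any regularity of $\rho_0$. The total energy satisfies
\begin{equation}\label{energy}
e_t=\Big(\frac{\Lambda_y}J-u\Pi+a\bw\cdot\bh\Big)_y,\qquad \Lambda:=\kappa\theta+\frac{\lambda u^2+\mu|\bw|^2+\nu|\bh|^2}2 .
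\end{equation}
We test the primitive of this equation with a shifted primitive of $e$. This controls $\iint e\Lambda$, and also $\int\Lambda\,dt$ along every particle path, by a quantity that is sublinear in the dissipation (Lemma \ref{dual}). The argument is in the spirit of the duality method of Pierre--Schmitt \cite{PS}. Its closest relative is the estimate of Li--Liu \cite{LiLiu}, who test the relative energy of a flow without vacuum with the solution of an auxiliary elliptic equation. Our multiplier needs neither a reference state nor a lower bound for the density. Its boundary terms have a good sign, and they give the upper bound of $J$.

The second difficulty is the Joule heating of the vacuum, which has no heat capacity. If $\rho_0=0$ for $y>L$, then $q=\int_y^\infty Q\,dz$ there. So one cannot expect $\theta$ to be bounded or $\theta_y$ to lie in $L^2$. We estimate $\theta$ with the weight $\jy^{\eps-1}$ instead. Diffusion is coercive for this weight by Hardy's inequality, provided distances are measured in the Eulerian variable (Lemma \ref{lin}). The $H^1$ estimates then use the effective fluxes $G$ and $\bF$, as in \cite{LX20,LL22,LL25}.

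The third is the large time behavior. We use a relative entropy that contains no volume term and is thus compatible with vacuum. For the stress-free Navier--Stokes problem, the underlying identity is known; see \cite{N88} and \cite[Lemma 2.1]{CPP}. It turns out that the magnetic field adds only terms of the good sign. However, the entropy production does not control the magnetic energy directly. We recover this energy from the transverse kinetic energy through an equipartition identity, combined with the exponential weight of \cite{LL25} (Lemma \ref{alf}). The energy in the tail of the density is controlled by Lemma \ref{dual} once more.

\begin{remark}
(i) No smallness, compatibility condition, or derivative of $\rho_0$ or $\theta_0$ is required. Compared with the case $\kappa=0$ in \cite{LL25}, we do assume pointwise decay of $\rho_0$ and a moment of arbitrarily small order $\eps$.

(ii) The limit does not depend on $\mu,\nu,\kappa$, and it agrees with the state found in \cite{N88}. The gas does not cool down, because viscous heating asymptotically balances the work of expansion.

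(iii) For $\rho_0\sim\jy^{-\beta}$, the condition $\beta>2$ says that the Alfv\'en crossing time, which is proportional to $\int\sr\,dy$, is finite. We do not determine the large time behavior for $1<\beta\le2$, and we do not claim that $\delta$ is optimal.
\end{remark}

Section \ref{sec2} derives a priori estimates for approximate solutions. Theorem \ref{thm1} is proved in Section \ref{sec3}, and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Local well-posedness and a priori estimates}\label{sec2}

We assume (\ref{mom}), and we translate $y$ so that $0$ lies in the support of $\rho_0$. The solution will be a limit of solutions without vacuum on $I=(-n,n)$, subject to
\begin{equation}\label{bc}
G=0,\quad\bF=0,\quad\bh=0,\quad\theta_y=0\qquad\text{at }y=\pm n .
\end{equation}
Without vacuum, (\ref{mhd}) is a uniformly parabolic system coupled to an ODE for $J$. The usual linearization and contraction argument gives the following standard result; compare \cite[Chapter 2]{AKM}, \cite{N86} and \cite[Appendix]{LiLiu}.

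\begin{lemma}\label{loc}
Let $\rho_0\in C^1(\bar I)$, $(J_0,u_0,\bw_0,\theta_0)\in H^1(I)$ and $\bh_0\in H^1_0(I)$, with $\rho_0,J_0,\theta_0$ positive on $\bar I$. Then (\ref{mhd}), (\ref{bc}) has a unique solution with these data on some interval $[0,T_0]$, such that $J,\theta>0$ and
\[
(J,u,\bw,\bh,\theta)\in C([0,T_0];H^1),\qquad (u,\bw,\bh,\theta)\in L^2(0,T_0;H^2)\cap H^1(0,T_0;L^2).
\]
The time $T_0$ depends only on the coefficients, $n$, $\rho_0$, the $H^1$ norms of the data, and the minima of $J_0$ and $\theta_0$.
\end{lemma}

The approximate data are chosen as follows. Take $J_0=1$ and $\bh_0^n=\zeta(y/n)\bh_0$, where $\zeta\in C_c^\infty(-1,1)$ equals one near $0$. Let $\theta_0^n$ be smooth, with values in $[1/n,n]$, and sufficiently close in $L^2(I)$ to the truncation of $\theta_0$ to $[1/n,n]$. Next, let $\rho_0^n$ be smooth, with $0<\rho_0^n\le2K\jy^{-\beta}$, and sufficiently close to $\rho_0$ in $L^1(I)$. Finally, subtract from $u_0$ and $\bw_0$ constants, tending to zero, so that (\ref{mom}) holds on $I$.

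In this way the norms in (\ref{hyp}) stay bounded, the masses and energies converge to $M$ and $E$, and the data in (\ref{ini}) converge in $L^2_{loc}$. If $\rho_0\ln\theta_0\in L^1$, then $\|\rho_0^n\ln\theta_0^n\|_1$ stays bounded too. We also have $\inf_n\int_{-r}^r\rho_0^n>0$ for each $r>0$. Put $I_r=I\cap(-r,r)$, and fix $r_0\ge1$ such that $I_{r_0}$ carries at least half of the mass for all large $n$.

We now drop the index $n$ and consider the solution of Lemma \ref{loc} on $[0,T]$, for any $T$ smaller than its maximal existence time. Spatial integrals are over $I$ unless otherwise stated. The constants $c,C$, and those implied by $\lesssim$ and $\approx$, are independent of $n$ and of time. The constants $c_T,C_T$, and those implied by $\lesssim_T$, may also depend on $T$, locally uniformly in $T\in[0,\infty)$. Set
\[
U=\int_{-n}^y\rho_0u\,dz,\qquad \bW=\int_{-n}^y\rho_0\bw\,dz,\qquad\text{so that}\quad U_t=G,\quad\bW_t=\bF .
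\]

We begin with the conservation laws and the representation formula of \cite{KS}.

\begin{lemma}\label{basic}
It holds that $\int e=E$ and $\int\rho_0u=0$, $\int\rho_0\bw=0$. Moreover, $|U|\le\sqrt{2ME}$ and
\begin{equation}\label{Jeq}
J\approx1+\int_0^t(\rho_0\theta+J|\bh|^2)\,ds,\qquad\int_{I_r}J\,dy\lesssim r+t .
\end{equation}
In addition, for $0\le t_1<t_2$,
\begin{equation}\label{Aeq}
\int_{t_1}^{t_2}\!\!\int Q\lesssim1+\int_{t_1}^{t_2}\!\!\int JP^2,\qquad\text{and}\qquad JP^2\lesssim\frac{\rho_0}J\,e\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $(\ref{mhd})_2$--$(\ref{mhd})_4$ by $u,\bw,\bh$ and adding, we get
\begin{equation}\label{mech}
(e-c_v\rho_0\theta)_t+Q-Pu_y=\Big(uG+\bw\cdot\bF+\nu\frac{\bh\cdot\bh_y}J\Big)_y .
\end{equation}
Adding $(\ref{mhd})_5$ gives (\ref{energy}). All fluxes vanish at $y=\pm n$, which proves the conservation laws, and the bound on $U$ follows by the Cauchy--Schwarz inequality. Since $\lambda J_t=J(U_t+\Pi)$,
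\begin{equation}\label{rep}
J(y,t)=\exp\Big(\frac{U(y,t)-U(y,0)}\lambda\Big)+\frac1\lambda\int_0^t\exp\Big(\frac{U(y,t)-U(y,s)}\lambda\Big)\Big(R\rho_0\theta+\frac{J|\bh|^2}2\Big)(y,s)\,ds .
\end{equation}
This implies (\ref{Jeq}). To obtain (\ref{Aeq}), integrate (\ref{mech}) and use $Pu_y\le\frac12Q+\frac1{2\lambda}JP^2$ and $e\Lambda\ge c_v\kappa\rho_0\theta^2$.
\end{proof}

The next lemma is the key estimate. It is used both for finite and for large times.

\begin{lemma}\label{dual}
For $0\le t_1<t_2$, put $\tau=t_2-t_1$, $A=\int_{t_1}^{t_2}\!\int Q$ and $B=\int_{t_1}^{t_2}\!\int|\bw_y|^2/J$. Then, for every $r\ge r_0$,
\[
\Xi(r):=\sup_{y\in I_r}\int_{t_1}^{t_2}\Lambda(y,t)\,dt+\int_{t_1}^{t_2}\!\!\int_{I_r}e\Lambda\ \lesssim\ (r+t_2)\Big(1+\sqrt A+\sqrt\tau\,(1+\sqrt B)\Big).
\]
\end{lemma}

\begin{proof}
Let $\Omega=(y_1,y_2)\subset I_r$ have mass $M_\Omega\ge M/4$, and define
\[
\psi(y,t)=1+\int_{-n}^ye(z,t)\,dz-\frac{E+2}{M_\Omega}\int_{y_1}^y\rho_0\,dz .
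\]
Then $|\psi|\le E+1$ on $\Omega$, $\psi(y_1)\ge1$ and $\psi(y_2)\le-1$. By (\ref{energy}) and (\ref{bc}),
\[
J\psi_t=\Lambda_y-J(u\Pi-a\bw\cdot\bh).
\]
Multiply this by $\psi$ and integrate by parts over $\Omega$. Since $\Lambda\ge0$, we find
\[
\frac12\ddt\int_\Omega J\psi^2+\Lambda(y_1)+\Lambda(y_2)+\int_\Omega e\Lambda\le C\int_\Omega\big(|u_y|+\rho_0\Lambda+J|u|\Pi+J|\bw||\bh|\big).
\]
Put $\ell=r+t_2$. By Lemma \ref{basic}, $\rho_0\lesssim J$, $\int_\Omega J\lesssim\ell$, and $\int(\rho_0\Lambda+J\Pi)\lesssim1$. The $\rho_0$-weighted averages of $u$ and $\bw$ over $\Omega$ are bounded, because $M_\Omega\ge M/4$. Hence
\[
\int_\Omega|u_y|+\sup_\Omega|u|\lesssim1+\sqrt\ell\,\|Q\|_1^{1/2},\qquad
\int_\Omega J|\bw||\bh|\lesssim\sqrt\ell\,\sup_\Omega|\bw|\lesssim\sqrt\ell+\ell\Big\|\frac{\bw_y}{\sqrt J}\Big\|_2 .
\]
Integration in time gives
\[
\int_{t_1}^{t_2}\Big(\Lambda(y_1)+\Lambda(y_2)+\int_\Omega e\Lambda\Big)dt\lesssim\ell+\tau+\sqrt{\ell\tau A}+\tau\sqrt\ell+\ell\sqrt{\tau B}.
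\]
Since $\tau\le\ell$, the right-hand side has the required form. The choice $\Omega=I_r$ bounds the second term of $\Xi(r)$. Any $y\in I_r$ divides $I_r$ into two intervals, one of which has mass at least $M/4$, and this bounds the first term.
\end{proof}

\begin{lemma}\label{Jup}
It holds that
\[
\int_0^T\big(\|Q\|_1+\|P\|_{(\eps)}^2\big)dt+\sup_{I\times(0,T)}J\le C_T .
\]
\end{lemma}

\begin{proof}
Take $t_1=0$ and $t_2=T$ in Lemma \ref{dual}. As $B\lesssim A$, we have $\Xi(r)\lesssim_Tr(1+\sqrt A)$. We use (\ref{Aeq}), $J\gtrsim1$ and a dyadic decomposition in $y$. Since $\eps<\beta-1$,
\[
A\lesssim1+\int_0^T\!\!\int\jy^\eps JP^2\lesssim1+\sum_{k\ge0}2^{k(\eps-\beta)}\,\Xi(2^kr_0)\lesssim_T1+\sqrt A .
\]
Thus $A\le C_T$, and the bound on $P$ follows. Moreover,
\[
\rho_0(y)\int_0^T\theta(y,t)\,dt\lesssim\jy^{-\beta}\,\Xi(r_0\jy)\le C_T ,
\]
so (\ref{Jeq}) gives $J\le C_T+C\int_0^t\|\bh\|_\infty^2J\,ds$. The function $\|\bh\|_\infty^2\le2\|\sqrt J\bh\|_2\|\bh_y/\sqrt J\|_2$ is bounded in $L^2(0,T)$. The Gr\"onwall inequality finishes the proof.
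\end{proof}

We turn to weighted estimates, for which we use the Eulerian distance
\[
X(y,t)=1+\Big|\int_0^yJ(z,t)\,dz\Big| .
\]
The bounds on $J$ give $c_T\jy\le X\le C_T\jy$, and $|X_t|\le|u(y,t)-u(0,t)|\lesssim_TX\|u_y\|_2$. The next lemma uses only these facts and the properties of $\rho_0$. It therefore applies also on $I=\mathbb R$ to the solutions of Definition \ref{def} and to their differences, with the boundary conditions omitted.

\begin{lemma}\label{lin}
Let $\sigma\in\{\eps,\eps-1\}$. For any function $v$,
\begin{equation}\label{hardy}
\|v\|_{(\sigma-2)}+\|\jy^{\frac{\sigma-1}2}v\|_\infty+\|(X^\sigma v)_y\|_{(-\sigma)}\lesssim_T\|v_y\|_{(\sigma)}+\|\sr v\|_{(\sigma)} .
\end{equation}

(i) Suppose that $\rho_0v_t=(\omega v_y/J+g)_y+f$ with a constant $\omega>0$, and that $\omega v_y/J+g=0$ on $\partial I$. Then
\[
\ddt\int X^\sigma\rho_0|v|^2+c_T\|v_y\|_{(\sigma)}^2\le C_T\Big((1+\|u_y\|_2^2)\|\sr v\|_{(\sigma)}^2+\|g\|_{(\sigma)}^2+\|\jy^{\frac{1+\sigma}2}f\|_1^2\Big).
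\]

(ii) Suppose that $Jv_t=(\nu v_y/J+g)_y+f$, and that $v=0$ on $\partial I$. Then
\[
\ddt\int X^\eps J|v|^2+c_T\|v_y\|_{(\eps)}^2\le C_T\Big((1+\|u_y\|_2^2)\|v\|_{(\eps)}^2+\|g\|_{(\eps)}^2+\int\jy^\eps|f||v|\Big).
\]
\end{lemma}

\begin{proof}
For $0<r\le1$ we have
\begin{equation}\label{ehr}
|v(0)|\le\sqrt{2r}\,\|v_y\|_{L^2(-r,r)}+\Big(\int_{-r}^r\rho_0\Big)^{-1/2}\|\sr v\|_{L^2(-r,r)} .
\end{equation}
Let $\xi=\int_0^yJ\,dz$, so that $X=1+|\xi|$. As $\sigma<1$, Hardy's inequality on each side of $0$ gives
\begin{equation}\label{hardy0}
\|X^{\frac\sigma2-1}(v-v(0))\|_{L^2(d\xi)}\le\frac2{1-\sigma}\|X^{\frac\sigma2}v_\xi\|_{L^2(d\xi)} .
\end{equation}
Also $|v(y)-v(0)|\lesssim\jy^{(1-\sigma)/2}\|v_y\|_{(\sigma)}$. These three inequalities imply (\ref{hardy}).

For (i), multiply the equation by $X^\sigma v$. By (\ref{hardy0}),
\begin{align*}
\int\frac{v_y}J(X^\sigma v)_y\,dy&=\int\big(X^\sigma v_\xi^2+\sigma\operatorname{sgn}(\xi)X^{\sigma-1}vv_\xi\big)d\xi\\
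&\ge\Big(1-\frac{2|\sigma|}{1-\sigma}\Big)\|X^{\frac\sigma2}v_\xi\|_{L^2(d\xi)}^2-C|v(0)|\,\|X^{\frac\sigma2}v_\xi\|_{L^2(d\xi)} .
\end{align*}
The factor in parentheses is positive because $-1<\sigma<\frac13$. The last term is handled by (\ref{ehr}) with $r$ small. The terms containing $g$ and $f$ are estimated by (\ref{hardy}) and Young's inequality, and the term containing $X_t$ by $|X_t|\lesssim_TX\|u_y\|_2$.

For (ii), multiply by $X^\eps v$. The terms in which the weight is differentiated are of lower order. The term $\int X^\eps u_y|v|^2$, which comes from $J_t$, is estimated by means of
\begin{equation}\label{sob}
\|\jy^{\eps/2}v\|_\infty\lesssim\|v\|_{(\eps)}+\|v_y\|_{(\eps)} .
\end{equation}

When $I=\mathbb R$, insert a cutoff $\zeta(y/r)$ and integrate in time. The error is bounded by the time integral of the product of the $L^2_\sigma$ norm of the flux on $\{|y|>cr\}$ and $\|v\|_{(\sigma-2)}$. It tends to zero as $r\to\infty$.
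\end{proof}

Since $\rho_0\lesssim\jy^{-1}$, inequality (\ref{hardy}) with $\sigma=\eps-1$ shows that, for any $v$,
\begin{equation}\label{pres}
\|\rho_0v\|_{(\eps)}\lesssim\|\sr v\|_{(\eps-1)},\qquad\|\rho_0v\|_\infty\lesssim_T\|v_y\|_{(\eps-1)}+\|\sr v\|_{(\eps-1)} .
\end{equation}

\begin{lemma}\label{H1}
It holds that
\begin{multline*}
\sup_{0\le t\le T}\Big(\|(\sr u,\sr\bw,\bh)\|_{(\eps)}^2+\|\sr\theta\|_{(\eps-1)}^2+\|(u_y,\bw_y,\bh_y)\|_2^2\Big)\\
+\int_0^T\Big(\|(u_y,\bw_y,\bh_y)\|_{(\eps)}^2+\|\theta_y\|_{(\eps-1)}^2+\|(\sr u_t,\sr\bw_t,\bh_t)\|_2^2\Big)dt\le C_T .
\end{multline*}
\end{lemma}

\begin{proof}
Recall from Lemma \ref{Jup} that $\|(u_y,\bw_y,\bh_y)\|_2^2$, $\|P\|^2_{(\eps)}$ and $\|\bh\|_\infty^2$ are bounded in $L^1(0,T)$.

\emph{Step 1: the weighted mechanical energy.} Apply Lemma \ref{lin}(i) with $\sigma=\eps$ to $u$, with $g=-\Pi$, and to $\bw$, with $g=a\bh$. Apply Lemma \ref{lin}(ii) to $\bh$, with $g=0$ and $f=a\bw_y-u_y\bh$. We have $\|\Pi\|_{(\eps)}\le\|P\|_{(\eps)}+\|\bh\|_\infty\|\bh\|_{(\eps)}$ and, by (\ref{sob}),
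\[
\int\jy^\eps|f||\bh|\lesssim\|\bh\|_{(\eps)}\Big(\|\bw_y\|_{(\eps)}+\|u_y\|_2\big(\|\bh\|_{(\eps)}+\|\bh_y\|_{(\eps)}\big)\Big).
\]
Adding the three inequalities and using the Young and Gr\"onwall inequalities, we obtain the two bounds in $L^2_\eps$.

\emph{Step 2: the magnetic field.} Testing $(\ref{mhd})_4$ with $\bh_t$ gives
\[
\frac\nu2\ddt\int\frac{|\bh_y|^2}J+\int J|\bh_t|^2=-\frac\nu2\int\frac{u_y|\bh_y|^2}{J^2}+\int(a\bw_y-u_y\bh)\cdot\bh_t .
\]
Here $\|\bh\|_\infty\lesssim1+\|\bh_y\|_2$. By the same equation,
\[
\|\bh_y\|_\infty\lesssim_T\|\bh_y/J\|_{H^1}\lesssim_T\|(\bh_y,\bh_t,\bw_y)\|_2+\|u_y\|_2\|\bh\|_\infty .
\]
Therefore
\[
\nu\ddt\int\frac{|\bh_y|^2}J+\int J|\bh_t|^2\le C_T(1+\|u_y\|_2^2)(1+\|\bh_y\|_2^2)+C_T\|\bw_y\|_2^2 .
\]
This bounds $\bh_y$ in $L^\infty(0,T;L^2)$ and $\bh_t$ in $L^2(0,T;L^2)$. In particular, $\|\bh\|_\infty\le C_T$.

\emph{Step 3: the transverse velocity.} Test $(\ref{mhd})_3$ with $\bw_t$ and use $\mu\bw_y=J\bF-aJ\bh$. We find
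\[
\frac12\ddt\int J|\bF|^2+\mu\|\sr\bw_t\|_2^2=-\frac12\int u_y|\bF|^2+a\int\bF\cdot(J\bh)_t .
\]
We have $\|\bF\|_\infty\le\sqrt M\|\sr\bw_t\|_2$, and $(J\bh)_t$ is bounded in $L^2(0,T;L^2)$. Hence the Gr\"onwall inequality bounds $\bF$, and so $\bw_y$, in $L^\infty(0,T;L^2)$, and $\sr\bw_t$ in $L^2(0,T;L^2)$.

\emph{Step 4: the longitudinal velocity and the temperature.} Test $(\ref{mhd})_2$ with $u_t$. Using $\lambda u_y=JG+R\rho_0\theta+\frac12J|\bh|^2$ and $(\ref{mhd})_5$, we get
\[
\frac12\ddt\int JG^2+\lambda\|\sr u_t\|_2^2=-\frac12\int u_yG^2+\frac R{c_v}\int(\rho_0u_tq-G\Gamma)-\frac12\int G\,(J|\bh|^2)_t .
\]
Since $\|G\|_\infty\le\sqrt M\|\sr u_t\|_2$ and $\|\sr q\|_2\lesssim\|\theta_y\|_{(\eps-1)}$, it follows that
\begin{equation}\label{Gest}
\ddt\int JG^2+\lambda\|\sr u_t\|_2^2\le C_T\Big(\|u_y\|_2^2(1+\|G\|_2^2)+\|\bh_t\|_2^2+\|\theta_y\|_{(\eps-1)}^2+\|\Gamma\|_1^2\Big).
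\end{equation}
Lemma \ref{lin}(i) with $\sigma=\eps-1$ gives
\begin{equation}\label{thest}
\ddt\int X^{\eps-1}\rho_0\theta^2+c_T\|\theta_y\|_{(\eps-1)}^2\le C_T\Big((1+\|u_y\|_2^2)\|\sr\theta\|_{(\eps-1)}^2+\|\jy^{\frac\eps2}\Gamma\|_1^2\Big).
\end{equation}
By (\ref{pres}) and Steps 2 and 3, $\|(u_y,\bw_y,\bh_y,P)\|_2\lesssim_T1+\|G\|_2+\|\sr\theta\|_{(\eps-1)}$. Hence
\[
\|\jy^{\frac\eps2}\Gamma\|_1^2\lesssim_T\|(u_y,\bw_y,\bh_y)\|_{(\eps)}^2\big(1+\|G\|_2^2+\|\sr\theta\|_{(\eps-1)}^2\big),
\]
and the first factor is integrable in time by Step 1. Add a small multiple of (\ref{Gest}) to (\ref{thest}). The Gr\"onwall inequality then yields the remaining bounds.
\end{proof}

By the equations, $G$, $\bF$ and $\bh_y/J$ are now bounded in $L^2(0,T;H^1)$. Together with (\ref{pres}), this gives
\begin{equation}\label{extra}
\int_0^T\big(\|(P,u_y,\bw_y,\bh_y)\|_\infty^2+\|\Gamma\|_2^2\big)dt\le C_T .
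\end{equation}

Next we compare two solutions with the same $\rho_0$, labelled by $i=1,2$. They are either solutions on $(-n,n)$ obeying (\ref{bc}) and the bounds above, or strong solutions on $\mathbb R$. In the latter case $U=\int_{-\infty}^y\rho_0u\,dz$, and $U_t=G$ still holds. The initial values play no role. Write $\hat v=v_1-v_2$ for any quantity $v$, and put $k=\ln J-U/\lambda$. Define
\begin{align*}
N&=\|(\sr\hat u,\sr\hat\bw,\hat\bh,\hat J)\|_{(\eps)}^2+\|\sr\hat\theta\|_{(\eps-1)}^2+\|\hat k\|_\infty^2,\\
\cD&=\|(\hat u_y,\hat\bw_y,\hat\bh_y)\|_{(\eps)}^2+\|\hat\theta_y\|_{(\eps-1)}^2,\\
\varphi_i&=1+\|(u_{iy},\bw_{iy},\bh_{iy})\|_{(\eps)}^2+\|\theta_{iy}\|_{(\eps-1)}^2+\|\bh_{it}\|_2^2 .
\end{align*}
Then $\varphi:=\varphi_1+\varphi_2$ belongs to $L^1(0,T)$.

\begin{lemma}\label{stab}
There is a functional $\tilde N$ such that $c_TN\le\tilde N\le C_TN$ and
\[
\tilde N'+\cD\le C_T\varphi N .
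\]
Here the constants also depend on the norms of the two solutions listed in Definition \ref{def}.
\end{lemma}

\begin{proof}
Since $\ln J=k+U/\lambda$ and $\|\hat U\|_\infty\le\sqrt M\|\sr\hat u\|_2$, we have $\|\hat J\|_\infty^2\lesssim_TN$. The quantities $\|\bh_i\|_\infty$, $\|P_i\|_{(\eps)}$ and $\|(u_{iy},\bw_{iy},\bh_{iy})\|_2$ are bounded in time. Hence (\ref{sob}) and (\ref{pres}) give
\begin{gather*}
\|\hat P\|_{(\eps)}^2+\|\hat\Pi\|_{(\eps)}^2\lesssim_TN,\qquad\|\hat\Pi\|_\infty^2\lesssim_T\cD+\varphi N,\\
\|\jy^{\frac\eps2}\hat\Gamma\|_1^2\lesssim_T\|(\hat u_y,\hat\bw_y,\hat\bh_y)\|_{(\eps)}^2+\varphi N .
\end{gather*}
In the last estimate, the weight is put on the difference in terms such as $u_{iy}\hat u_y$, $P_i\hat u_y$ and $u_{iy}\hat P$. In terms such as $u_{iy}^2\hat J$, it is put on one factor $u_{iy}$.

Let $j=J_1^{-1}-J_2^{-1}$. The differences satisfy the equations of Lemma \ref{lin}, with $J=J_1$ and
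\begin{align*}
&\hat u:&&g=\lambda ju_{2y}-\hat\Pi,&&f=0;\\
&\hat\bw:&&g=\mu j\bw_{2y}+a\hat\bh,&&f=0;\\
&\hat\theta:&&g=\kappa j\theta_{2y}/c_v,&&f=\hat\Gamma/c_v;\\
&\hat\bh:&&g=\nu j\bh_{2y},&&f=a\hat\bw_y-\hat u_y\bh_2-u_{1y}\hat\bh-\hat J\bh_{2t}.
\end{align*}
Take $\sigma=\eps-1$ for $\hat\theta$ and $\sigma=\eps$ for the others. In each case $\|g\|_{(\sigma)}^2\lesssim_T\varphi N$. In the last case, (\ref{sob}) gives
\[
\int\jy^\eps|f||\hat\bh|\lesssim_T\sqrt{N\cD}+\sqrt{\varphi N}\,\|\jy^{\frac\eps2}\hat\bh\|_\infty\lesssim_T\sqrt{\varphi N}\,(\sqrt\cD+\sqrt N).
\]
Finally, $\hat J_t=\hat u_y$ and $\hat k_t=\hat\Pi/\lambda$, so that
\[
\ddt\big(\|\hat J\|_{(\eps)}^2+\|\hat k\|_\infty^2\big)\le C_T\sqrt N\,(\sqrt\cD+\sqrt{\varphi N}).
\]
Add these five inequalities, multiplying the one for $\hat\theta$ by a small constant so that the contribution of $\hat\Gamma$ is absorbed. Young's inequality then gives the result.
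\end{proof}

Applied to translates in time, this lemma yields additional regularity for $t>0$.

\begin{lemma}\label{time}
The approximate solutions satisfy
\[
\sup_{0\le t\le T}t^2\Big(\|(\sr u_t,\sr\bw_t,\bh_t)\|_{(\eps)}^2+\|\sr\theta_t\|_{(\eps-1)}^2\Big)+\int_0^Tt^2\Big(\|(u_{yt},\bw_{yt},\bh_{yt})\|_{(\eps)}^2+\|\theta_{yt}\|_{(\eps-1)}^2\Big)dt\le C_T .
\]
\end{lemma}

\begin{proof}
Let the second solution be the given one, and let the first be its translate $t\mapsto t+\tau$. Put $\Phi(t)=\tau^{-1}\int_t^{t+\tau}\varphi_2\,ds$, so that $\int_0^{T-\tau}\Phi\,dt\le C_T$. We claim that
\begin{equation}\label{Nclaim}
N\lesssim_T\tau\sqrt\Phi\,(\sqrt\cD+\sqrt N).
\end{equation}
Indeed, $(\ref{mhd})_5$ gives
\[
c_v\int X^{\eps-1}\rho_0\hat\theta^2=\int_t^{t+\tau}\!\!\int\Big(-q(y,s)\,(X^{\eps-1}\hat\theta)_y(y,t)+\Gamma(y,s)\,(X^{\eps-1}\hat\theta)(y,t)\Big)dy\,ds .
\]
Here $\|q\|_{(\eps-1)}+\|\jy^{\eps/2}\Gamma\|_1\lesssim_T\sqrt{\varphi_2}$, so (\ref{hardy}) bounds the right-hand side as in (\ref{Nclaim}). The same argument applies to $\hat u$ and $\hat\bw$, because $\|(G,\bF)\|_{(\eps)}\lesssim_T\sqrt{\varphi_2}$. From $J_t=u_y$ and $k_t=\Pi/\lambda$ we get $\|\hat J\|_{(\eps)}+\|\hat k\|_\infty\lesssim_T\tau\sqrt\Phi$. For $\hat\bh$, test
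\[
J_1\hat\bh=\int_t^{t+\tau}\Big(a\bw_y+\nu\Big(\frac{\bh_y}J\Big)_y\Big)ds-\hat J\bh_2
\]
with $X^\eps\hat\bh$. This proves (\ref{Nclaim}).

It follows that $2t\tilde N\le\frac12t^2(\cD+N)+C_T\tau^2\Phi$. By Lemma \ref{stab},
\[
(t^2\tilde N)'+\tfrac12t^2\cD\le C_T\varphi\,t^2\tilde N+C_T\tau^2\Phi .
\]
Apply the Gr\"onwall inequality, divide by $\tau^2$, and let $\tau\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: the approximate solutions are global.} Fix $n$, and suppose that the maximal existence time is finite. In this step constants may depend on $n$. By Section \ref{sec2}, up to that time $J$ is bounded above and below, $(u,\bw,\bh)$ is bounded in $L^\infty_tH^1$, and $\theta$ is bounded in $L^2_tH^1$. We have
\[
\lambda\frac{J_y}J=\rho_0(u-u_0)+\int_0^t\Big(\frac{R(\rho_0\theta)_y}J-P\frac{J_y}J+\bh\cdot\bh_y\Big)ds .
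\]
Hence (\ref{extra}) and the Gr\"onwall inequality bound $J$ in $L^\infty_tH^1$. Testing $(\ref{mhd})_5$ with $\theta_t$ gives
\[
\frac\kappa2\ddt\int\frac{\theta_y^2}J+c_v\int\rho_0\theta_t^2=-\frac\kappa2\int\frac{u_y\theta_y^2}{J^2}+\int\Gamma\theta_t ,
\]
so (\ref{extra}) also bounds $\theta$ in $L^\infty_tH^1$. By the minimum principle,
\[
\theta\ge(\min\theta_0)\exp\Big(-C\int_0^t\|u_y\|_\infty\,ds\Big).
\]
Lemma \ref{loc} now extends the solution past its maximal time, which is a contradiction.

\emph{Step 2: passage to the limit.} We restore the index $n$ and pass to subsequences without relabeling. We may assume that $\rho_0^n\to\rho_0$ a.e. By Lemmas \ref{H1} and \ref{time} and by (\ref{ehr}), $(u_n,\bw_n,\bh_n,\theta_n)$ is bounded in $H^1(t_1,T;H^1(-r,r))$ for all $0<t_1<T$ and $r>0$. It therefore converges locally uniformly on $\mathbb R\times(0,\infty)$ to some $(u,\bw,\bh,\theta)$. Since $\theta_n$ is bounded in $L^2(0,T;H^1_{loc})$, we also have $\rho_0^n\theta_n\to\rho_0\theta$ in $L^1_{loc}(\mathbb R\times[0,\infty))$.

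Both $U_n$ and $\bh_n$ have $y$-derivatives bounded in $L^\infty(0,T;L^2)$ and $t$-derivatives bounded in $L^2(0,T;L^2)$. So they converge locally uniformly up to $t=0$. Formula (\ref{rep}) is a linear Volterra equation for $J_n$ with coefficients formed from $U_n$, $\bh_n$ and $\rho_0^n\theta_n$. It shows that $J_n\to J$ in $C([0,T];L^1_{loc})$, where $J$ is bounded above and below and satisfies (\ref{rep}).

By (\ref{extra}) and Lemmas \ref{H1} and \ref{time}, the fluxes $G_n$, $\bF_n$ and $\bh_{n,y}/J_n$ are bounded in $H^1_{loc}(\mathbb R\times(0,T])$. Thus they converge strongly in $L^2_{loc}(\mathbb R\times(0,T])$, and so do $u_{n,y}$, $\bw_{n,y}$ and $\bh_{n,y}$. We can therefore pass to the limit in every term of (\ref{mhd}), including $\Gamma$. The bounds of Section \ref{sec2} are inherited by weak lower semicontinuity. In particular, $q_y=c_v\rho_0\theta_t-\Gamma\in L^2_{loc}(\mathbb R\times(0,T])$, and all the equations hold a.e.

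The time derivatives of $\rho_0^nu_n$, $\rho_0^n\bw_n$ and $\rho_0^n\theta_n$ are bounded in $L^2(0,T;H^{-1}_{loc})$, so the initial values are attained. Finally, $\theta\in L^2(0,T;H^1_{loc})$ and $(\rho_0\theta)_t\in L^2(0,T;H^{-1}_{loc})$. Apply the identity $\ddt\int\rho_0v^2=2\langle(\rho_0v)_t,v\rangle$ to differences of time translates of $\zeta(y/r)\theta$. This gives $\sr\theta\in C([0,T];L^2_{loc})$. Hence the limit is a global strong solution.

\emph{Step 3: uniqueness and stability.} For two strong solutions with the same $\rho_0$, Lemma \ref{stab} and the Gr\"onwall inequality give $N(t)\le C_TN(0)$. At $t=0$ we have $\hat J=0$ and $\|\hat k\|_\infty\lesssim\|\sr\hat u_0\|_2$. This proves uniqueness. For data in a bounded set, the estimates of Section \ref{sec2} bound $C_T$ uniformly, which proves the Lipschitz dependence.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

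We now assume the hypotheses of Theorem \ref{thm2}. Until the final proof we work with the approximate solutions, and $\theta_\infty,\alpha$ are defined by (\ref{thinf}) from their mass and energy. All constants are independent of $n$ and of time. Put
\[
m(y)=\int_{-n}^y\rho_0\,dz-\frac M2,\qquad\text{so that}\quad\int\rho_0m=0,\quad\int\rho_0m^2=\frac{M^3}{12}.
\]
Let $S=\lambda u_y/J-P=G+\frac12|\bh|^2$, and define
\begin{align*}
\cE&=\int\rho_0\Big(c_v\Big(\theta-\theta_\infty-\theta_\infty\ln\frac\theta{\theta_\infty}\Big)+\frac{(u-\alpha m)^2+|\bw|^2}2\Big)+\int\frac{J|\bh|^2}2,\\
D&=\int\Big(\frac{\kappa\theta_y^2}{J\theta^2}+\frac{JS^2}{\lambda\theta}+\frac{\mu|\bw_y|^2+\nu|\bh_y|^2}{J\theta}+\frac R{2\lambda}\rho_0|\bh|^2\Big).
\end{align*}

\begin{lemma}\label{ent}
It holds that $\cE'+\theta_\infty D=0$ and $\cE\lesssim1$. Moreover,
\begin{equation}\label{logth}
|\ln\theta(y,t)|\lesssim1+\big((\jy+t)D(t)\big)^{1/2},\qquad J(y,t)\gtrsim1+t\rho_0(y).
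\end{equation}
In particular, $\rho_0/J\lesssim(1+t)^{-1}$.
\end{lemma}

\begin{proof}
Since $\lambda u_y=JS+R\rho_0\theta$, equation $(\ref{mhd})_5$ can be written as
\[
c_v\rho_0\theta_t=q_y+\frac{\mu|\bw_y|^2+\nu|\bh_y|^2}J+\frac{JS^2}\lambda+\frac R\lambda\rho_0\theta\Big(G+\frac{|\bh|^2}2\Big).
\]
Divide by $\theta$, integrate, and use $\ddt\int\rho_0mu=\int mG_y=-\int\rho_0G$. This gives
\[
\ddt\int\rho_0\Big(c_v\ln\theta+\frac R\lambda mu\Big)=D .
\]
By conservation of energy, $\cE$ equals a constant minus $\theta_\infty$ times the integral on the left. Thus $\cE'=-\theta_\infty D$. The hypotheses bound $\cE(0)$, so $\cE\lesssim1$ and $\int_0^\infty D\,dt\lesssim1$.

In particular $\int\rho_0|\ln\theta|\lesssim1$, so $|\ln\theta|\lesssim1$ at some point of $I_{r_0}$. By (\ref{Jeq}), $\int_{I_r}|(\ln\theta)_y|\lesssim((r+t)D)^{1/2}$. The first part of (\ref{logth}) follows.

The second part is clear when $t\rho_0(y)\le1$. Otherwise $\jy\lesssim t$, and
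\[
\frac2t\int_{t/2}^t|\ln\theta(y,s)|\,ds\lesssim1+\Big(\int_{t/2}^tD\,ds\Big)^{1/2}\lesssim1 .
\]
Jensen's inequality gives $\int_{t/2}^t\theta(y,s)\,ds\gtrsim t$, and (\ref{Jeq}) completes the proof.
\end{proof}

For $t\ge1$, set
\[
\cM=\int J|\bh|^2,\qquad\cK=\int\rho_0|\bw|^2,\qquad\cT=t^{1-\beta}+\int_{I\setminus I_{r_0t}}\rho_0\Lambda .
\]
The next lemma says that $tD$ controls $\cE$, apart from the magnetic energy $\cM$ and the tail $\cT$.

\begin{lemma}\label{static}
For a.e.\ $t\ge1$, it holds that
\[
\cK\lesssim tD+\cT,\qquad\cE\lesssim tD+\cT+\cM .
\]
\end{lemma}

\begin{proof}
Since $\cK\le2\cE\lesssim1$, we may assume that $tD+\cT\le1$. Put $d=\sqrt{tD}$ and $\Omega=I_{r_0t}$. By (\ref{logth}), $|\ln\theta|\lesssim(1+|y|/t)^{1/2}$. Hence $\theta\approx1$ on $\Omega$, and
\begin{equation}\label{ext}
\int_{I\setminus\Omega}\rho_0\big(1+\theta+|\ln\theta|+u^2+|\bw|^2\big)\lesssim\cT .
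\end{equation}
Because $\int_\Omega J\lesssim t$ and $JS=\lambda u_y-R\rho_0\theta$, the Cauchy--Schwarz inequality gives
\[
\int_\Omega\big(|\theta_y|+|\bw_y|+|\lambda u_y-R\rho_0\theta|\big)\lesssim d .
\]
Let $\bar\theta=\theta(0,t)$ and $v=u-R\bar\theta m/\lambda$. Then $\theta$, $v$ and $\bw$ have oscillation $O(d)$ on $\Omega$. We have $\int\rho_0v=0$ and $\int\rho_0\bw=0$, and by (\ref{ext}) the set $I\setminus\Omega$ contributes $O(\cT)$ to these integrals. Since $\Omega$ has mass at least $M/2$,
\[
|\theta-\bar\theta|+|v|+|\bw|\lesssim d+\cT\qquad\text{on }\Omega .
\]
With (\ref{ext}), this proves the bound on $\cK$. Inserting the same estimates into $\int e=E$, we obtain
\[
c_vM\bar\theta+\frac{R^2M^3}{24\lambda^2}\bar\theta^2=E+O(d+\cT+\cM).
\]
Comparison with (\ref{thinf}) gives $|\bar\theta-\theta_\infty|\lesssim d+\cT+\cM$. Therefore $\cE\lesssim(d+\cT+\cM)^2+\cT+\cM$. As $\cT+\cM\lesssim1$, the second bound follows.
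\end{proof}

We next show that, on average in time, the magnetic energy is controlled by the transverse kinetic energy.

\begin{lemma}\label{alf}
There are $t_0\ge1$, independent of $n$, and a functional $\cL$ such that for $t\ge t_0$
\[
\cL'+\cM+\int\frac{|\bw_y|^2}J\le C\cK,\qquad|\cL|\lesssim\sqrt t\,\cE .
\]
\end{lemma}

\begin{proof}
Put $\cH=\int|\bh_y|^2/J$ and $z=\exp(U/\lambda)\approx1$. Multiply $(\ref{mhd})_4$ by $z\bh$, and substitute $\lambda u_y=J(U_t+\Pi)$ and $\mu\bw_y=J(\bF-a\bh)$. The term containing $U_t$ is exactly the one produced by $z_t$. We obtain
\[
\frac12\ddt\int zJ|\bh|^2+\int z\Big(\Big(\frac{a^2}\mu+\frac\Pi{2\lambda}\Big)J|\bh|^2+\nu\frac{|\bh_y|^2}J\Big)=\frac a\mu\int zJ\bF\cdot\bh-\frac\nu\lambda\int z\rho_0u\,\frac{\bh\cdot\bh_y}J .
\]
We have $\int\rho_0^2u^2/J\lesssim1/t$ by Lemma \ref{ent}, and $\|\bh\|_\infty^2\le\cM+\cH$. So the last term is $O(t^{-1/2}(\cM+\cH))$. For $t\ge t_0$ with $t_0$ large, it follows that
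\begin{equation}\label{hdamp}
\ddt\int zJ|\bh|^2+c(\cM+\cH)\le C\int J|\bF|^2 .
\end{equation}

Since $\bW_t=\bF$ and $\bW$ vanishes at both ends of $I$, equation $(\ref{mhd})_4$ gives
\[
\ddt\int J\bW\cdot\bh=\int J\bF\cdot\bh-a\cK-\nu\int\rho_0\frac{\bw\cdot\bh_y}J .
\]
Also $a\int J\bF\cdot\bh=\int J|\bF|^2-\mu\int\bF\cdot\bw_y=\int J|\bF|^2+\frac\mu2\cK'$. We arrive at the equipartition identity
\begin{equation}\label{equi}
\int J|\bF|^2=\ddt\Big(a\int J\bW\cdot\bh-\frac\mu2\cK\Big)+a^2\cK+a\nu\int\rho_0\frac{\bw\cdot\bh_y}J .
\end{equation}
Its last term is $O(\sqrt{\cK\cH})$. Moreover, $\int|\bw_y|^2/J\lesssim\int J|\bF|^2+\cM$. Hence (\ref{hdamp}) and (\ref{equi}) give the differential inequality for
\[
\cL=C_1\int zJ|\bh|^2-C_2\Big(a\int J\bW\cdot\bh-\frac\mu2\cK\Big),
\]
if we choose first $C_1$ and then $C_2$ large.

Integrating $\rho_0\bw$ from the nearer end of $I$, we get $|\bW|^2\lesssim\jy^{1-\beta}\cK$. By (\ref{Jeq}) and $\beta>2$, we have $\int J\jy^{1-\beta}\lesssim t$. Thus $|\int J\bW\cdot\bh|\lesssim\sqrt{t\cK\cM}$, and $|\cL|\lesssim\sqrt t\,\cE$.
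\end{proof}

\begin{lemma}\label{tail}
For $T\ge t_0$, it holds that $\int_T^{2T}\cT\,dt\lesssim T^{3-\beta}$.
\end{lemma}

\begin{proof}
Use Lemma \ref{dual} with $t_1=T$ and $t_2=2T$. Lemma \ref{alf} gives $B\lesssim T$. Hence $\Xi(r)\lesssim r(T+\sqrt A)$ for $r\ge r_0T$. By Lemma \ref{ent}, $\rho_0/J\lesssim\min\{T^{-1},\jy^{-\beta}\}$ on this time interval. So (\ref{Aeq}) yields
\[
A\lesssim1+\frac{\Xi(r_0T)}T+\sum_{k\ge0}(2^kT)^{-\beta}\,\Xi(2^{k+1}r_0T)\lesssim T+\sqrt A .
\]
Thus $A\lesssim T$, and $\int_T^{2T}\Lambda(y,t)\,dt\lesssim T|y|$ for $|y|\ge r_0T$. Consequently,
\[
\int_T^{2T}\cT\,dt\lesssim T^{2-\beta}+T\int_{|y|>T}|y|^{1-\beta}\,dy\lesssim T^{3-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: decay of $\cE$.} By Lemmas \ref{static} and \ref{alf}, for $t\ge t_0$,
\[
\cE\le C(tD+\cT)-C_3\cL' .
\]
Integrate this over $(T,2T)$. Use the monotonicity of $\cE$, the identity $D=-\cE'/\theta_\infty$, the bound on $\cL$, and Lemma \ref{tail}. We obtain
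\[
T\cE(2T)\le C_*T\big(\cE(T)-\cE(2T)\big)+C\sqrt T\,\cE(T)+CT^{3-\beta}.
\]
Hence, for all sufficiently large $T$,
\[
\cE(2T)\le\vartheta\,\cE(T)+CT^{2-\beta},\qquad\vartheta:=\frac{C_*+1/2}{C_*+1}<1 .
\]
Choose $\delta\in(0,\frac12]$ with $2^{-2\delta}>\vartheta$ and $2\delta\le\beta-2$. Iteration and monotonicity give
\begin{equation}\label{decay}
\cE(t)\lesssim(1+t)^{-2\delta},\qquad t>0,
\end{equation}
uniformly in $n$.

Now let $n\to\infty$. By the convergence established in Section \ref{sec3} and Fatou's lemma, (\ref{decay}) holds for the solution of Theorem \ref{thm1}, with $m=\int_{-\infty}^y\rho_0\,dz-M/2$. So do (\ref{rep}) and the bound $J\gtrsim1+t\rho_0$. From now on we consider this solution. Estimate (\ref{decay}) implies
\begin{equation}\label{L1}
\|\rho_0(u-\alpha m)\|_1+\|\rho_0(\theta-\theta_\infty)\|_1+\|\sr\bw\|_2+\|\sqrt J\bh\|_2\lesssim(1+t)^{-\delta}.
\end{equation}
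In Eulerian variables, these are the asserted bounds on $\tilde\theta$, $\tilde\bw$ and $\tilde{\bm b}$. The lower bound on $J$ gives $\|\tilde\rho\|_\infty\lesssim1/t$.

\emph{Step 2: the flow map.} Let $t\ge1$. By (\ref{L1}), $\|U(t)-U(s)\|_\infty\lesssim(1+s)^{-\delta}$ for $s\le t$. Inserting this and (\ref{L1}) into (\ref{rep}), we find that for every $r>0$
\begin{equation}\label{Jas}
\int_{-r}^r|J-\alpha t\rho_0|\,dy\lesssim r+t^{1-\delta}.
\end{equation}
Integrating (\ref{L1}) in time gives $\int_{-r_0}^{r_0}\rho_0|\eta-\alpha tm|\,dy\lesssim t^{1-\delta}$. Since $(\eta-\alpha tm)_y=J-\alpha t\rho_0$, it follows that
\begin{equation}\label{etaas}
|\eta(y,t)-\alpha t\,m(y)|\lesssim|y|+t^{1-\delta}\qquad\text{for all }y .
\end{equation}
As $|y|\rho_0\in L^1$, (\ref{L1}) and (\ref{etaas}) give
\[
\int\tilde\rho\Big|\tilde u-\frac xt\Big|\,dx=\int\rho_0\Big|u-\frac\eta t\Big|\,dy\lesssim t^{-\delta}.
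\]
By (\ref{Jas}), the interval $\eta((-r_0,r_0),t)$ has length $O(t)$, and it carries mass at least $M/2$. Therefore $\|\tilde\rho(t)\|_\infty\gtrsim1/t$.

\emph{Step 3: the density.} Take $r=t^{1-\delta}$ and $\Omega_t=\eta((-r,r),t)$. By (\ref{Jas}),
\[
\int_{\Omega_t}\Big|\tilde\rho-\frac1{\alpha t}\Big|\,dx=\int_{-r}^r\Big|\rho_0-\frac J{\alpha t}\Big|\,dy\lesssim t^{-\delta}.
\]
The mass outside $\Omega_t$ is $O(r^{1-\beta})=O(t^{-\delta})$, because $\beta>2$ and $\delta\le\frac12$. Hence $m(\pm r)=\pm M/2+O(t^{-\delta})$. By (\ref{etaas}), the endpoints of $\Omega_t$ are $\pm\alpha Mt/2+O(t^{1-\delta})$. Together these facts give $\|\tilde\rho-\rho_\infty\|_1\lesssim t^{-\delta}$. The translation made at the start of Section \ref{sec2} changes these estimates only by $O(1/t)$. This completes the proof.
\end{proof}

\end{document}
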